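\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\op{\operatorname{op}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tg{{}^t\nabla g}

\begin{document}
\title{Newton's law for Wigner measures at conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the law of motion of the Wigner measures of the Schr\"odinger equation with a
conical potential $V=V_S+F|g|$, for arbitrary initial states. They are superpositions of
solutions of $\ddot x\in-\partial_LV(x)$, where $\partial_L$ is the limiting
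subdifferential. In particular, no mass can rest on top of a repulsive cone. For analytic
coefficients the law is exact: for short times, every superposition of solutions issued
from one point is a semiclassical limit. If moreover $F\ge0$, the measures are transported
by a unique global flow. The law with Clarke's subdifferential holds for all potentials
that are locally differences of convex functions. Counterexamples show that the converse
fails for long times, that analyticity cannot be replaced by smoothness, and that a $BV$
force is not enough.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Initial considerations}
A classical particle of unit mass in a potential $V$ on $\R^d$ obeys Newton's law
$\ddot x=-\nabla V(x)$. Its quantum counterpart is described by
\begin{equation}\label{schr}
i\eps\partial_t\psi^\eps_t=H^\eps\psi^\eps_t,\qquad
H^\eps=-\tfrac{\eps^2}2\Delta+V,\qquad \|\psi_0^\eps\|_{L^2}=1 .
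\end{equation}
We always assume that $V$ is locally Lipschitz and that $V\ge-C(1+|x|^2)$, so that
$H^\eps$ is essentially self-adjoint on $C_c^\infty(\R^d)$ \cite[Theorem X.38]{RS}. Let
$\op_\eps$ be the semiclassical Weyl quantization. Along a suitable sequence $\eps\to0$,
\[
\langle\op_\eps(a)\psi_t^\eps,\psi^\eps_t\rangle\longrightarrow\int a\,d\mu_t
\qquad\text{for all }t\in\R,\ a\in C_c^\infty(\R^{2d}),
\]
where $t\mapsto\mu_t$ is a vaguely continuous family of positive measures of mass at most
$1$ (see Section~\ref{s:obs}). These are the Wigner measures, and we call $(\mu_t)$ a
\emph{Wigner curve}.

When $V\in C^{1,1}$, the measures are transported by the Hamiltonian flow. When $V\in C^1$,
they still solve the Liouville equation \cite{LP}; see \cite{BDL} for $C^1$ metrics. When
$\nabla V\in BV$, transport is known for almost all data in a suitable sense \cite{AFFGP}
and for certain mixed states \cite{FLP}. These last results do not apply to an individual
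family of pure states.

\subsection{Statement of the problem}
A potential is \emph{conical} if
\[
V=V_S+F\,|g|,
\]
where $V_S,F:\R^d\to\R$ and $g:\R^d\to\R^p$ are smooth and $\nabla g$ has rank $p$ on
$\Lambda=\{g=0\}$. The difficulty lies on the tangent bundle of $\Lambda$,
\[
\Omega=\{(x,\xi):g(x)=0,\ \nabla g(x)\xi=0\}.
\]
Fermanian-Kammerer, G\'erard and Lasser \cite{FGL} proved that the measures follow the
classical flow as long as it avoids $\Omega$. Chabu \cite[Theorem 1.2]{Ch} derived a
Liouville equation with one regime on $\Omega$ and another off it, together with a
condition of equilibrium for the mass on $\Omega$. That theorem leaves open how mass passes
between the two regimes, and whether mass really stays wherever equilibrium is possible.
Chabu also showed that $\mu_0$ does not determine $\mu_t$ for $V=-|x|$; see \cite{AKK} for a
numerical study. Galkowski and Wunsch \cite{GW} treat rays tangent to a singular
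hypersurface, but for an absolutely continuous force, which excludes a cone.

We ask three questions: which law the measures obey on $\Omega$, whether this law is exact,
and which hypotheses are needed.

\subsection{First question: the equation of motion}
We identify a curve $x(t)$ with its lift $(x,\dot x)$ to phase space. We say that $(\mu_t)$
is a \emph{superposition}, on a compact interval $I$, of the curves of some class if there
is a finite positive measure $\Pi$ on $C(I;\R^{2d})$, carried by that class, whose image
under $\gamma\mapsto\gamma(t)$ is $\mu_t$ for every $t\in I$.

\begin{definition}
A \emph{trajectory} of a conical potential is a $C^{1,1}$ curve such that, for almost every
$t$,
\begin{equation}\label{newton}
\ddot x=-\nabla V_S-|g|\nabla F-F\,\tg\,u,\qquad |u|\le1,\qquad
u=g/|g|\ \text{ if }g\ne0 .
\end{equation}
It is \emph{admissible} if, in addition, $|u|=1$ for almost every $t$ such that
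$F(x(t))<0$.
\end{definition}

Trajectories are the Filippov solutions of Newton's law. Admissible trajectories are the
solutions of $\ddot x\in-\partial_LV(x)$, where $\partial_L$ is the limiting
subdifferential \cite[Definition 8.3]{RW}. Near $\Lambda$, put
\[
M=(\nabla g\,\tg)^{-1},\qquad
B(x,\xi)=M\big(\nabla^2g(\xi,\xi)-\nabla g\,\nabla V_S\big)\in\R^p .
\]
The motion in the potential $V_S$ under the constraint $g=0$ is given by
\begin{equation}\label{glide}
\ddot{\bar x}=-\nabla V_S(\bar x)-\tg(\bar x)\,B(\bar x,\dot{\bar x}).
\end{equation}
Its solutions with data in $\Omega$ remain in $\Omega$. We call them \emph{gliding curves}.

\begin{theorem}\label{th:law}
For a conical potential, every Wigner curve is a superposition of admissible trajectories
on every compact interval. In particular, for almost every $t$, the part of $\mu_t$ above
$\Lambda$ is carried by
\[
\mathcal G=\{z\in\Omega:|B|\le F\}\cup\{z\in\Omega:|B|=-F\},
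\]
and $\partial_t\mu+\xi\cdot\partial_x\mu-\operatorname{div}_\xi(q\mu)=0$, where
$q=\nabla V$ off $\Lambda$ and $q=\nabla V_S+\tg\,B$ on $\Omega$.
\end{theorem}

\begin{remark}
Equilibrium means $Fu=B$ for some $|u|\le1$, that is, $|B|\le|F|$. Theorem~\ref{th:law}
excludes the whole region $|B|<-F$, where equilibrium is possible. For $V=-|x|$, a particle
that waits at the origin solves both \eqref{newton} and the equations of \cite{Ch}, but it
is not a semiclassical limit. Likewise, the undetermined mass $p(t)$ in
\cite[Example 5.5]{Ch} vanishes for almost every $t$.
\end{remark}

\begin{remark}
The equilibrium condition printed in the arXiv version of \cite{Ch} omits the centrifugal
term $\nabla^2g(\xi,\xi)$, which is needed when $\Lambda$ is curved. Take
$g=x_2-x_1^2/2$, $F=1$, $V_S=-2x_2$ and $z_0=(0,0;\sqrt2,0)$. Then $B(z_0)=0$, so by
Theorem~\ref{th:det} below a wave packet launched from $z_0$ glides along $\Lambda$ for
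some time, although the normal force $2$ exceeds $|F\nabla g|=1$.
\end{remark}

Part of Theorem~\ref{th:law} needs no conical structure. We say that $V$ is \emph{DC} if on
every ball it agrees with $U_1-U_2$ for some convex Lipschitz functions $U_j$ on $\R^d$.
Clarke's subdifferential $\partial V(x)$ is the set of $q$ such that, for every $\zeta$,
\[
\zeta\cdot q\le\lim_{r\to0}\ \operatorname*{ess\,sup}_{|x'-x|<r}\ \zeta\cdot\nabla V(x').
\]

\begin{theorem}\label{th:dc}
If $V$ is DC, every Wigner curve is, on every compact interval, a superposition of
$C^{1,1}$ solutions of $\ddot x\in-\partial V(x)$.
\end{theorem}

For a smooth vector-valued $G$, the function $|G|=\sup_{|\zeta|\le1}\zeta\cdot G$ is
locally semiconvex. Locally $F|g|=|(F+C)g|-C|g|$. Hence Theorem~\ref{th:dc} covers all
finite sums of cones, with no rank or transversality condition.

\subsection{Second question: exactness and determinism}
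Given $z_0\in\Omega$, let $\bar x$ be the gliding curve issued from $z_0$. Let
$\bar F,\bar B,\bar M$ be the values of $F,B,M$ along it, and put
$h=|\bar B|^2-\bar F^2$.

\begin{definition}
The point $z_0\in\Omega$ is \emph{tame} if each of $\bar F$ and $h$ either vanishes
identically near $t=0$ or has a non-zero Taylor series there. Points outside $\Omega$ are
tame by convention.
\end{definition}

If $V_S$, $F$ and $g$ are analytic near $\Lambda$, all points are tame.

\begin{theorem}\label{th:exact}
Let $z_0$ be tame. There is $\tau>0$ such that the restrictions to $[0,\tau]$ of the Wigner
curves with $\mu_0=\delta_{z_0}$ are exactly the superpositions of mass $1$ of admissible
trajectories issued from $z_0$.
\end{theorem}

\begin{theorem}\label{th:det}
Suppose that all points are tame. Then every Wigner curve is determined by $\mu_0$ if and
only if a single admissible trajectory passes through each point of $\R^{2d}$. This is the
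case when $F\ge0$ on $\Lambda$. The admissible trajectories then form a continuous flow
$\Phi$ on $\R^{2d}$, and $\mu_t=(\Phi_t)_*\mu_0$ for all $t\in\R$.
\end{theorem}

The transport theorems of \cite{FGL} and \cite[Theorem 1.5]{Ch} assume that trajectories do
not run into $\Omega$. Here they may enter $\Omega$, glide, and leave it, in any
codimension.

\subsection{Third question: the hypotheses}
One would like Theorem~\ref{th:exact} for all times, Theorems~\ref{th:exact}
and~\ref{th:det} for all smooth coefficients, and Theorem~\ref{th:dc} for all Lipschitz
potentials. Each of these statements is false.

\begin{theorem}\label{th:sharp}\leavevmode
\begin{enumerate}
\item For $V=x-|x|$ on $\R$, no Wigner curve is the Dirac mass along an admissible
trajectory that arrives at the origin, rests there for a positive time, and leaves.
\item There are a conical potential on $\R^2$ and an admissible trajectory $\gamma$ such
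that no Wigner curve equals $\delta_{\gamma(t)}$ on $[0,\tau]$, for any $\tau>0$.
\item There are a conical potential on $\R^2$ with $F=1$ and two different Wigner curves
with the same $\mu_0$.
\item There are a Lipschitz potential on $\R^4$ with $\nabla V\in BV_{\rm loc}$ and a
Wigner curve that is not a superposition of continuous curves of phase space.
\end{enumerate}
\end{theorem}

We do not describe which concatenations of admissible arcs occur over long times when
uniqueness fails. By (1), the equation of motion alone does not decide this.

\subsection{Structure of the article}
Section~\ref{s:prelim} collects the tools. Section~\ref{s:law} proves Theorems~\ref{th:dc}
and~\ref{th:law}. In place of the two-microlocal measures of \cite{FGL,Ch}, it uses virial
estimates with convex weights, in the manner of Morawetz. The passage from measures to
curves is Ambrosio's superposition principle, which was used in the semiclassical limit in
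\cite{AFFGP}. Section~\ref{s:traj} studies the trajectories and proves
Theorems~\ref{th:exact} and~\ref{th:det}. Section~\ref{s:ex} proves
Theorem~\ref{th:sharp}. The contrast between contact of finite and of infinite order is
familiar from boundary problems \cite{MS,T} and from the dynamics of impacts
\cite{Br,Sch,Ba}. These works are the models for the notion of tameness and for
example~(3).

\section{Preliminaries}\label{s:prelim}
We usually drop $\eps$ from the notation, and we write $P=-i\eps\nabla$. The letter $I$
denotes a compact interval. In each dimension, $\chi$ is a smooth radial function with
$0\le\chi\le1$, equal to $1$ on $\{|x|\le\frac12\}$ and supported in the unit ball.

\subsection{Observables}\label{s:obs}
For $a\in C_c^\infty(\R^{2d})$, we let $\op(a)$ have the kernel
\[
K_a(x,y)=\frac{\chi(x-y)}{(2\pi\eps)^d}\int e^{\frac i\eps\xi\cdot(x-y)}
a\Big(\frac{x+y}2,\xi\Big)d\xi .
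\]
The cut-off changes the Weyl quantization by $O(\eps^\infty)$, so it affects neither the
symbolic calculus \cite{Z} nor the Wigner measures. The kernel is smooth, it is supported
in a compact set independent of $\eps$, and
$|K_a|+|\eps\nabla_yK_a|\le C_n\eps^{-d}(1+|x-y|/\eps)^{-n}$ for all $n$. We have
\begin{equation}\label{comm}
\tfrac i\eps[H,\op(a)]=\op(\xi\cdot\partial_xa)-\nabla V\cdot\op(\partial_\xi a)
+R_a+O(\eps),
\end{equation}
where $R_a$ has the kernel
$\frac i\eps\big(V(x)-V(y)-\nabla V(x)\cdot(x-y)\big)K_a(x,y)$. By Schur's test all the
terms are bounded on $L^2$, uniformly in $\eps$. As in \cite{FGL}, Ascoli's theorem then
gives the existence of Wigner curves. We need two elementary facts about them.

\begin{itemize}
\item[(W1)] Any finitely supported probability measure is the value of a Wigner curve at
any prescribed time. It suffices to take a sum of coherent states.
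\item[(W2)] If Wigner curves $\mu^n$ converge vaguely, at every $t\in I$, to a continuous
curve $\mu$, then $\mu$ is a Wigner curve on $I$. Indeed, fix a countable dense family of
pairs $(a,t)$. Choose $\eps_n<1/n$ and a solution of \eqref{schr} that reproduces
$\int a\,d\mu^n_t$ within $1/n$ for the first $n$ pairs, and extract a subsequence.
\end{itemize}

\subsection{The virial identity}
For real $c\in C_c^\infty(\R^{2d})$, put
\begin{equation}\label{phi}
\phi=\op(c)\psi,\qquad f=\tfrac i\eps[H,\op(c)]\psi,\qquad\text{so that}\qquad
\partial_t\phi=-\tfrac i\eps H\phi+f .
\end{equation}
The function $\phi_t$ is smooth, has support in a fixed compact set, and has Wigner measure
$c^2\mu_t$. The norms of $\phi_t$, $P\phi_t$ and $f_t$ in $L^2$ are bounded. For a smooth
real function $\rho$, let $A=\nabla\rho\cdot P-\frac{i\eps}2\Delta\rho$. Integration by
parts gives
\begin{equation}\label{virial}
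\frac d{dt}\langle A\phi,\phi\rangle=\int\nabla^2\rho\,P\phi\cdot\overline{P\phi}
-\int\Big(\nabla\rho\cdot\nabla V+\frac{\eps^2}4\Delta^2\rho\Big)|\phi|^2
+2\Re\langle A\phi,f\rangle .
\end{equation}

\subsection{The superposition principle}\label{s:sup}
We use \cite[Theorem 8.2.1]{AGS} in the following form. Let $(\nu_t)_{t\in I}$ be a
narrowly continuous curve of probability measures on $\R^n$. Suppose that
$\partial_t\nu+\operatorname{div}(v\nu)=0$ for a bounded Borel field $v$. Then $(\nu_t)$ is
a superposition of absolutely continuous solutions of $\dot\gamma=v(t,\gamma)$.

\section{Establishing Newton's law}\label{s:law}

\subsection{No concentration at the scale of the wavelength}
Let $U$ be convex and $L$-Lipschitz on $\R^d$. Let $\mathcal K(x,r)$ be the convex hull of
the subgradients of $U$ at the points of the closed ball of centre $x$ and radius $r$, and
let $o_U(x,r)$ be its diameter. Fix a smooth probability density $\varrho$ that is positive
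exactly on $\{|x|<2\}$, and put $U_r=U*r^{-d}\varrho(\cdot/r)$. Note that
$\nabla U_r(x)\in\mathcal K(x,2r)$.

\begin{lemma}\label{l:convex}
For each $\eta>0$ there is $C_\eta$, depending only on $\eta,L,d,\varrho$, such that
\[
|(q-q')\cdot\zeta|^2\le C_\eta\,r\,\nabla^2U_r(x)\zeta\cdot\bar\zeta+\eta|\zeta|^2
\qquad\text{for all } q,q'\in\mathcal K(x,r),\ \zeta\in\mathbb C^d .
\]
\end{lemma}

\begin{proof}
By scaling and convexity we may assume that $x=0$, $r=1$, $U(0)=0$, that $\zeta$ is a real
unit vector, and that $q,q'$ are subgradients. If no constant works, compactness gives a
convex $U$, a unit vector $\zeta$, and subgradients $q,q'$ at points of the closed unit
ball, such that $\nabla^2U_1(0)\zeta\cdot\zeta=0$ and $|(q-q')\cdot\zeta|^2\ge\eta$. The
matrix-valued measure $\nabla^2U$ is non-negative, so $\nabla^2U\,\zeta=0$ on $\{|x|<2\}$.
Thus $\zeta\cdot\nabla U$ is constant there, and $q\cdot\zeta=q'\cdot\zeta$. This is a
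contradiction.
\end{proof}

\begin{lemma}\label{l:nonconc}
For $\phi$ as in \eqref{phi} and every $R>0$, we have
$o_U(\cdot,R\eps)\,\phi\to0$ in $L^2(I\times\R^d)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and integrate \eqref{virial} over $I$ with $\rho=U_\delta$. Since
$|\nabla U_\delta|\le L$,
\[
\limsup_{\eps\to0}\int_I\!\int\nabla^2U_\delta\,P\phi\cdot\overline{P\phi}\le C,
\]
with $C$ independent of $\delta$. Let $r=R\eps\le\delta/2$. Then $\nabla U_r(x)$ and
$\nabla U_{\delta/2}(x)$ both lie in $\mathcal K(x,\delta)$. Moreover,
\[
\int\eps(\Delta U_r-\Delta U_{\delta/2})|\phi|^2
=-2\Re\int(\nabla U_r-\nabla U_{\delta/2})\cdot\eps\nabla\phi\ \bar\phi .
\]
The Cauchy--Schwarz inequality and Lemma~\ref{l:convex} at scale $\delta$ give
\[
\limsup_{\eps\to0}\int_I\!\int\eps\Delta U_r\,|\phi|^2\le C(C_\eta\delta+\eta)^{1/2}.
\]
Letting $\delta\to0$ and then $\eta\to0$, we see that the left side is zero. Finally,
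Lemma~\ref{l:convex} at scale $r$ gives
$o_U(x,r)^2\le C_\eta R\,\eps\Delta U_r(x)+\eta$ for every $\eta$.
\end{proof}

\begin{lemma}\label{l:rem}
If $V$ is DC, then $R_a\psi$ and $[\nabla V,\op(a)]\phi$ tend to $0$ in
$L^2(I\times\R^d)$.
\end{lemma}

\begin{proof}
Write $V=U_1-U_2$ on a large ball and put $o=o_{U_1}+o_{U_2}$. The kernels of $R_a$ and
$[\nabla V,\op(a)]$ are bounded by $o(y,|x-y|)\,\eps^{-d}k((x-y)/\eps)$ for some
$k\in L^1$. By Minkowski's inequality, the image of $\phi$ under either operator has norm
at most
\[
\int k(v)\,\|o(\cdot,\eps|v|)\phi\|_{L^2(I\times\R^d)}\,dv .
\]
This tends to $0$ by Lemma~\ref{l:nonconc} and dominated convergence.

It remains to pass from $R_a\phi$ to $R_a\psi$. Differentiating the kernel in $y$ shows
that $R_aP$ is uniformly bounded. Hence $\|R_a(1-\chi(P/N))\|\le C/N$. Let
$c(x,\xi)=\chi(x/R)\chi(\xi/N)$, with $R$ so large that $R_a=R_a\chi(\cdot/R)$. Then
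$R_a\chi(P/N)=R_a\op(c)+O(\eps)$. Thus $\limsup\|R_a\psi\|\le C/N$ for every $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:dc}}
\emph{The force.} Let $\mu=\mu_t\,dt$. After extracting a subsequence, the distributions
\[
b\longmapsto\int\langle\nabla V\op(b(t,\cdot))\psi_t,\psi_t\rangle\,dt,\qquad
b\in C_c^\infty(\R\times\R^{2d}),
\]
converge to a vector-valued distribution $\Gamma$. By \eqref{comm} and Lemma~\ref{l:rem},
\[
\partial_t\mu+\xi\cdot\partial_x\mu-\operatorname{div}_\xi\Gamma=0 .
\]
For $b=\theta(t)c(x,\xi)^2$, Lemma~\ref{l:rem} also gives
\[
\Gamma(b)=\lim\int\theta\,\langle\nabla V\op(c)\phi_t,\psi_t\rangle\,dt
=\lim\int\theta\int\nabla V\,|\phi_t|^2\,dx\,dt .
\]
Suppose that $\zeta\cdot\nabla V\le\lambda$ almost everywhere on an open ball $O$. Then
$(\lambda\mu-\zeta\cdot\Gamma)(b)\ge0$ if $\theta\ge0$ and $c$ is supported above $O$. Such
functions $b$ include approximate identities. Hence $\lambda\mu-\zeta\cdot\Gamma$ is a
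positive measure above $O$. Using countably many triples $(\zeta,\lambda,O)$, we conclude
that $\Gamma=q\mu$ for a locally bounded Borel field $q$ such that
$q(t,x,\xi)\in\partial V(x)$ for $\mu$-almost every $(t,x,\xi)$.

\emph{The curves.} Thus $\mu$ solves the continuity equation for the field $v=(\xi,-q)$.
This field is only locally bounded, so we add a point at infinity, as in \cite{ACF}. Choose
a smooth function $\varpi>0$ on $\R^{2d}$ such that
$(\varpi+|\nabla\varpi|)(1+|z|)(1+|v|)\to0$ as $|z|\to\infty$, uniformly for $t\in I$. The
map $\Theta(z)=\varpi(z)(1,z)$ embeds $\R^{2d}$ in $\R^{2d+1}$ and tends to $0$ at
infinity. Put
\[
\nu_t=\Theta_*\mu_t+(1-\mu_t(\R^{2d}))\,\delta_0 .
\]
For $\varphi\in C_c^\infty(\R^{2d+1})$, the function $a=\varphi\circ\Theta-\varphi(0)$ can
be used as a test function in the equation for $\mu$, by truncation and dominated
convergence. Hence $\nu$ solves the continuity equation for the bounded field $\Theta_*v$,
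extended by zero. By Section~\ref{s:sup}, it is a superposition of integral curves of that
field. By Fubini's theorem, almost every one of them is the image of a solution of
$\ddot x\in-\partial V(x)$ on each interval where it is non-zero.

Such solutions conserve energy. Indeed, if $U$ is convex and $U\circ x$ is differentiable
at $t$, then its derivative is $q\cdot\dot x(t)$ for every subgradient $q$ of $U$ at
$x(t)$; and $\partial V\subset\partial U_1-\partial U_2$. The lower bound on $V$ now gives
$|\dot x|\le C(1+|x|)$, so solutions remain bounded on bounded intervals. Therefore almost
every curve is either always or never equal to $0$. We discard the constant curve and pull
the others back by $\Theta$. \qed

\subsection{The repulsive part of the singularity}
From now on $V$ is conical.

\begin{proposition}\label{p:rep}
For almost every $t$, $\mu_t(\{z\in\Omega:|B|<-F\})=0$.
\end{proposition}

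\begin{proof}
Fix a point $z_0=(x_0,\xi_0)$ of this set, and mark values at $z_0$ by the index $0$. Let
$c$ be supported in the ball of centre $z_0$ and radius $\kappa\le1$. The constants below
do not depend on $c$ or $\kappa$, nor on $K\ge2$ until $K$ is fixed. Put
\[
w=M_0^{1/2}g,\qquad\ell=\eps^{2/3},\qquad\lambda=K\ell,\qquad
\rho=(|w|^2+\lambda^2)^{1/2}.
\]

\emph{Step 1: the commutator.} We have $\eps^2|\Delta^2\rho|\le CK^{-3}$ and
\[
\nabla^2\rho\,\zeta\cdot\bar\zeta\ge\frac{\lambda^2}{\rho^3}|\nabla w\,\zeta|^2
+\frac w\rho\cdot\nabla^2w(\zeta,\bar\zeta).
\]
The definition of $B$ gives, off $\Lambda$,
\[
\frac w\rho\cdot\big(\nabla^2w(\xi_0,\xi_0)-\nabla w\nabla V\big)
=\frac g\rho\cdot\Big(B_0-F_0\frac g{|g|}\Big)+O(|x-x_0|)
\ge\alpha\frac{|w|}\rho-C|x-x_0|,
\]
where $\alpha>0$ because $|B_0|<-F_0$. Also
$\|(P-\xi_0)\phi\|+\||x-x_0|\phi\|\le2\kappa\|\phi\|+o(1)$. So \eqref{virial} yields
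\begin{multline}\label{lower}
\frac d{dt}\langle A\phi,\phi\rangle-2\Re\langle A\phi,f\rangle\\
\ge\int\Big(\frac{\lambda^2}{\rho^3}|\nabla w\,P\phi|^2
+\alpha\frac{|w|}\rho|\phi|^2\Big)-C(K^{-3}+\kappa)\|\phi\|^2-o(1).
\end{multline}

\emph{Step 2: the uncertainty principle.} For small $\eps$, the vector field
$X=\chi(w/2\ell)\,{}^t\nabla w\,w$ satisfies
$\operatorname{div}X\ge C^{-1}1_{|w|\le\ell}-C1_{\ell\le|w|\le2\ell}$ on the support of
$\phi$. Integrate $|\phi|^2\operatorname{div}X$ by parts and use $\ell^3=\eps^2$. This
gives
\[
\|\phi\|^2\le C\int_{|w|\ge\ell}|\phi|^2
+\frac C\ell\int_{|w|\le2\ell}|\nabla w\,P\phi|^2 .
\]
Now $|w|/\rho\ge1/(2K)$ where $|w|\ge\ell$, and $\lambda^2/\rho^3\ge1/(3K\ell)$ where
$|w|\le2\ell$. So the integral in \eqref{lower} is at least $(CK)^{-1}\|\phi\|^2$. We fix
$K$ large and then $\kappa$ small, so that this term dominates. Integrating over $I$, we
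get
\begin{equation}\label{mass}
\int_I\!\int c^2\,d\mu_t\,dt\le C\limsup_{\eps\to0}
\Big(\max_{t\in\partial I}\|A\phi_t\|\,\|\phi_t\|
+\|A\phi\|_{L^2(I\times\R^d)}\|f\|_{L^2(I\times\R^d)}\Big).
\end{equation}

\emph{Step 3: localization on $\Omega$.} Since $\eps/\lambda\to0$, we have
\[
\limsup\|A\phi_t\|^2\le C\int|\nabla g\,\xi|^2c^2\,d\mu_t .
\]
By \eqref{comm} and Lemma~\ref{l:rem},
$\limsup\|f\|_{L^2(I\times\R^d)}\le C\sup|\nabla c|$. Take $c=c_0\,\chi(Z/\delta)$, where
$Z=(g(x),\nabla g(x)\xi)$ and $c_0$ is a fixed cut-off near $z_0$. Then the right side of
\eqref{mass} is at most
\[
C_{c_0}\,\delta+C_{c_0}\Big(\int_I\mu_t(\{0<|Z|\le\delta\})\,dt\Big)^{1/2},
\]
which tends to $0$ with $\delta$. Hence $\int_I\int_\Omega c_0^2\,d\mu_t\,dt=0$. Countably
many such functions $c_0$ cover the set in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:law}]
By Theorem~\ref{th:dc}, $(\mu_t)$ is a superposition of trajectories. Along a trajectory
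near $\Lambda$, the function $y=g(x)$ satisfies
\begin{equation}\label{normal}
M\ddot y=B(x,\dot x)-|y|\,M\nabla g\nabla F-Fu .
\end{equation}
At almost every time at which $y=0$, we also have $\dot y=\ddot y=0$. At these times
$(x,\dot x)\in\Omega$ and $Fu=B$. By Proposition~\ref{p:rep} and Fubini's theorem, almost
every trajectory spends zero time in $\{z\in\Omega:|B|<-F\}$. It is therefore admissible.
The remaining assertions follow by integration over the trajectories.
\end{proof}

\section{The trajectories issued from a point}\label{s:traj}
Theorem~\ref{th:law} and (W1) show that, on any compact interval, an admissible trajectory
passes through each point.

Outside $\Omega$, trajectories are locally unique, as was proved in \cite{FGL}. Indeed, let
two of them start from a point with $g=0$ and $\nabla g\,\xi\ne0$. Then
$|g(x_j(t))|\ge|t|/C$, so
$|u_2-u_1|\le C|x_2-x_1|/|t|\le C\sup|\dot x_2-\dot x_1|$, and Gronwall's lemma applies.

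We now fix a tame point $z_0=(x_0,\xi_0)\in\Omega$ and work on $[0,\tau]$, decreasing
$\tau$ when necessary. By tameness, either $\bar F\ge0$ on $[0,\tau]$ or $\bar F<0$ on
$(0,\tau]$. Similarly, $h$ vanishes identically or has a strict sign on $(0,\tau]$.

\subsection{Comparing two curves}
Consider the curves issued from $z_0$ that satisfy
\begin{equation}\label{forced}
\ddot x=-\nabla V_S-|g|\nabla F-\tg\,k(t)
\end{equation}
for some bounded function $k$. A trajectory has $k=F(x)u$, and the gliding curve has
$k=\bar B$. For two such curves, put
\[
w=g(x_2)-g(x_1),\qquad N(t)=|\dot w(t)|+\int_0^t|\dot w| .
\]

\begin{lemma}\label{l:compare}
We have $|x_2-x_1|\le C\int_0^t|\dot w|$, $|\dot x_2-\dot x_1|\le CN$, and
\[
M(x_1)\ddot w+k_2-k_1=O(N).
\]
\end{lemma}

\begin{proof}
Let $\pi=1-\tg\,M\nabla g$ be the projector on $\ker\nabla g$, and let $y=g(x)$. Then
$\dot x=\pi\dot x+\tg\,M\dot y$. By \eqref{forced}, $\frac d{dt}(\pi\dot x)$ is a Lipschitz
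function of $(x,\dot x)$. Gronwall's lemma for the pair $(x,\pi\dot x)$ gives the first two
estimates. As in \eqref{normal}, $M\ddot y+k$ is a Lipschitz function of $(x,\dot x)$. This
gives the third.
\end{proof}

In particular, comparing a trajectory $x$ with $x_1=\bar x$, we get for $y=g(x)$
\begin{equation}\label{model}
\bar M\ddot y=\bar B-\bar Fu+O(N).
\end{equation}
If $\bar B$ and $\bar F$ are $O(t^m)$, it follows that $N=O(t^{m+1})$ and
$x-\bar x=O(t^{m+2})$.

The next lemma is a relative energy estimate, in a frame that turns with the reference
curve.

\begin{lemma}\label{l:energy}
Let $x_1$ satisfy \eqref{forced} with $g(x_1)=r\omega$, where
$\omega\in C^2([0,\tau];\mathbb S^{p-1})$, $r\ge0$ and $\dot r\ge0$. Put $f=F(x_1)$, and
call $\mathcal R=f\omega-k_1$ the \emph{defect} of $x_1$. Suppose that $f>0$,
$\dot f\ge-Cf$ and $|\mathcal R|\le Cf$ on $(0,\tau]$. Then every trajectory $x_2$ issued
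from $z_0$ satisfies, for small $t$,
\[
N(t)\le C\sqrt{f(t)}\int_0^t|\mathcal R|\,f^{-1/2}\,ds .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{l:compare} gives $M\ddot w+f(u-\omega)=-\mathcal R+O(N)$, where $M=M(x_1)$.
Since $f(s)\le Cf(t)$ for $s\le t$, a first consequence is $N\le Ctf$.

Let $S=\dot\omega\otimes\omega-\omega\otimes\dot\omega$. This matrix is antisymmetric and
$S\omega=\dot\omega$. Put
\[
y=g(x_2),\qquad v=\dot w-Sw,\qquad D=|y|-\omega\cdot y .
\]
Then $0\le D\le2|w|$, $N\le C\sup_{[0,t]}|v|$ and $\dot v=\ddot w+O(N)$. We have
$u\cdot Sy=0$ and $\dot y-Sy=v+\dot r\omega$. Hence, almost everywhere,
\begin{equation}\label{D}
\dot D=(u-\omega)\cdot v+\dot r\,(u\cdot\omega-1)\le(u-\omega)\cdot v .
\end{equation}
The function $e=Mv\cdot v/(2f)+D$ is $O(t^2f)$. Write $e^*(t)=\sup_{(0,t]}e$. Then
$N\le C\sqrt{fe^*}$, and
\[
\dot e\le\frac{|v|}f\big(|\mathcal R|+CN\big)\le C\sqrt{e^*}\,|\mathcal R|f^{-1/2}+Ce^* .
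\]
For small $t$, integration gives $\sqrt{e^*(t)}\le C\int_0^t|\mathcal R|f^{-1/2}$.
\end{proof}

\subsection{The attractive case}
\begin{proposition}\label{p:attr}
If $\bar F\ge0$ on $[0,\tau]$, then for small $\tau$ only one trajectory issues from $z_0$.
\end{proposition}

\begin{proof}
\emph{Case 1: $|\bar B|\le\bar F$.} We show that every trajectory has $y=0$, and hence is
equal to $\bar x$. If $\bar F\equiv0$, this follows from \eqref{model}. Otherwise $\bar F$
has finite order at $0$. So $\bar F>0$ and $\frac d{dt}\bar F\ge-C\bar F$ on $(0,\tau]$,
the function $b=\bar B/\bar F$ is smooth on $[0,\tau]$, and $N\le Ct\bar F$.

Suppose that $|b(0)|<1$. Put $e=\bar M\dot y\cdot\dot y/(2\bar F)+|y|-b\cdot y$. Then
$e\ge|y|/C$ and $e(0^+)=0$. By \eqref{model},
$\dot e\le C|\dot y|N/\bar F+C|y|\le Ce^*$. So $e=0$.

Suppose that $|b(0)|=1$. Write $b=(1-\sigma)\omega$ with $|\omega|=1$. Apply
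Lemma~\ref{l:energy} with $x_1=\bar x$, $r=0$ and $\mathcal R=\bar F\sigma\omega$. If
$\sigma\equiv0$, it gives $N=0$. Otherwise $\sigma$ has finite order. Then $\sigma$ and
$\bar F\sigma$ are positive and increasing on $(0,\tau]$, and the lemma gives
$N\le Ct\bar F\sigma$. In the notation of its proof,
\[
\bar M\dot v=-\bar F(1-\sigma)(u-\omega)-\bar F\sigma u+O(N),\qquad
\tfrac d{dt}|y|=u\cdot v .
\]
Put
\[
e=\frac{\bar Mv\cdot v}{2\bar F\sigma}+\frac{1-\sigma}\sigma D+|y| .
\]
The bound on $N$ gives $e(0^+)=0$. The two weights decrease, so \eqref{D} gives
$\dot e\le C|v|N/(\bar F\sigma)\le Ce^*$. Again $e=0$.

\emph{Case 2: $|\bar B|>\bar F$ on $(0,\tau]$.} There are integers $l\ge m\ge0$ such that
\[
\bar B=t^m(B_*+O(t)),\qquad\bar F=t^m(F_*+O(t)),\qquad
|\bar B|-\bar F=t^l(c_*+O(t)),
\]
with $B_*\ne0$ and $c_*>0$.

Suppose that $F_*=0$. By \eqref{model}, every trajectory satisfies
$|g(x)|\ge t^{m+2}/C$ and $F(x)=O(t^{m+1})$. For two trajectories this gives
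$|k_2-k_1|\le CN+C|w|/t\le C\sup_{[0,t]}|\dot w|$. Lemma~\ref{l:compare} then gives $w=0$.

Suppose now that $F_*>0$. We first construct an approximate trajectory. Let $r\ge0$ and
$\omega$ be smooth, with $|\omega|=1$ and $r=O(t^2)$, and let $y=r\omega$. There is a
smooth solution of \eqref{forced} with $g(x)=y$. To obtain it, replace $|g|$ by $r$ in
\eqref{forced} and take $k=B-rM\nabla g\nabla F-M\ddot y$. We claim that, for every $n$, we
can achieve
\[
r=t^{l+2}\tilde r\quad\text{with $\tilde r$ smooth and }\tilde r(0)>0,\qquad
\mathcal R=O(t^n).
\]

If $l=m$, start from $y=t^{m+2}Y$, where $Y$ minimizes
\[
\tfrac12(m+2)(m+1)M_0Y\cdot Y+F_*|Y|-B_*\cdot Y,\qquad M_0=M(x_0).
\]
We have $Y\ne0$ because $|B_*|>F_*$. With $\omega=Y/|Y|$, the Euler--Lagrange equation and
Lemma~\ref{l:compare} give $\mathcal R=O(t^{m+1})$. If $l>m$, start from $r=0$ and
$\omega=\bar B/|\bar B|$, for which $\mathcal R=-c_*t^l\omega_0+O(t^{l+1})$. In both cases
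$\omega_0$ denotes $\omega(0)$.

Assume that $\mathcal R=O(t^j)$, with $j>m$ and $j\ge l$. Given $\alpha\in\R$ and
$\zeta\perp\omega_0$, replace $r$ by $r+\alpha t^{j+2}$, and $\omega$ by the normalization
of $\omega+t^{j-m}\zeta$. Then $y$ changes by
$t^{j+2}(\alpha\omega_0+\kappa\zeta)+O(t^{j+3})$, where $\kappa=|Y|$ if $l=m$ and
$\kappa=0$ if $l>m$. By Lemma~\ref{l:compare}, the defect changes by
\[
t^j\big[(j+2)(j+1)M_0(\alpha\omega_0+\kappa\zeta)+F_*\zeta\big]+O(t^{j+1}).
\]
The bracket is an injective linear function of $(\alpha,\zeta)$, as one sees by pairing it
with $\alpha\omega_0+\kappa\zeta$. It is therefore onto $\R^p$, and we can make
$\mathcal R=O(t^{j+1})$. In the first step $j=l$ of the case $l>m$, pairing with
$\omega_0$ shows that $\alpha>0$. This proves the claim.

Let $x_1$ be such a curve, with $n=2l+3$. By Lemma~\ref{l:compare},
$f=\bar F+O(t^{l+2})$ and $\dot f=\frac d{dt}\bar F+O(t^{l+1})$. So Lemma~\ref{l:energy}
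applies, and any trajectory $x_2$ satisfies $\dot w=O(t^{n+1})$. Hence
$|u-\omega|\le2|w|/r=O(t^{n-l})$ and $\ddot w=O(t^{n-l})$. For $t>0$ the curve $x_2$ is
off $\Lambda$, so it is smooth. Thus $t^{-l-2}w$ is of class $C^2$ on $[0,\tau]$ and
vanishes at $0$. Consequently $t^{-l-2}g(x_2)$ is $C^2$ and non-zero on $[0,\tau]$. So
$x_2$ itself satisfies the hypotheses of Lemma~\ref{l:energy}, with zero defect. Every
other trajectory coincides with it.
\end{proof}

\subsection{The repulsive case}
\begin{proposition}\label{p:approx}
Suppose that $\bar F<0$ on $(0,\tau]$. For small $\tau$, every admissible trajectory issued
from $z_0$ is a limit in $C^1([0,\tau])$ of admissible trajectories that avoid $\Omega$ on
$(0,\tau]$.
\end{proposition}

\begin{proof}
\emph{Case 1: $h\not\equiv0$.} We show that the trajectory itself avoids $\Omega$. Suppose
that $y(s)=\dot y(s)=0$ for some $s\in(0,\tau]$, and take norms on $[0,s]$. Put
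$\beta=|\bar B|-|\bar F|$. Multiply \eqref{model} by $y$ and integrate by parts. The error
terms are $O(s\|\dot y\|_{L^2}^2)$ and can be absorbed, so
\[
\|\dot y\|_{L^2}^2\le C\int_0^s\beta\,|y| .
\]
If $\beta<0$, then $y=0$ on $[0,s]$. Thus $|u|=|\bar B|/|\bar F|<1$, which contradicts
admissibility. If $\beta>0$, the inequality gives
$\|\dot y\|_{L^1}\le Cs\|\beta\|_{L^1}$. Now multiply \eqref{model} by the smooth function
$\bar B/|\bar B|$ and integrate by parts. We get
$\|\beta\|_{L^1}\le C\|\dot y\|_{L^1}\le Cs\|\beta\|_{L^1}$. This is impossible for small
$\tau$.

\emph{Case 2: $h\equiv0$.} Now $\omega=\bar B/\bar F$ is a smooth unit vector, and $\bar x$
is a trajectory with $u=\omega$. For any trajectory $x$ near $x_0$, the difference
$E=x-\bar x$ satisfies
\begin{equation}\label{E}
\ddot E=|\bar F|\,\tg(\bar x)(u-\omega)+O(|E|).
\end{equation}

We need a maximum principle. Let $X_1,X_2$ be trajectories near $x_0$ with $F(X_1)\le0$,
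and let $X=X_2-X_1$. Since $(g(X_2)-g(X_1))\cdot(u_2-u_1)\ge0$, we have
$X\cdot\ddot X\ge-C|X|^2$. So $\frac{d^2}{dt^2}|X|^2\ge-C|X|^2$, and for small $\tau$
\begin{equation}\label{max}
\sup_{[0,s]}|X|\le2\max(|X(0)|,|X(s)|),\qquad s\le\tau .
\end{equation}

Let $x_1$ be admissible and issued from $z_0$, and let $E_1=x_1-\bar x$. If $m$ is the
order of $\bar F$, then $E_1=O(t^{m+2})$. Hence $F(x_1)\le0$. Multiply \eqref{E} by
$(s-t)\pi(\bar x)$ and integrate twice by parts. This gives
$|\pi(\bar x)E_1(s)|\le Cs\sup_{[0,s]}|E_1|$. Moreover,
$\nabla g(\bar x)E_1=g(x_1)+O(|E_1|^2)$. With \eqref{max}, we obtain
\begin{equation}\label{E1}
\sup_{[0,s]}|E_1|\le C|g(x_1(s))| .
\end{equation}

Let $\nu=\tg(\bar x)\bar M\omega$, so that $\nabla g(\bar x)\nu=\omega$. For small
$\delta>0$ there is a trajectory $x^\delta$ near $x_0$ such that
\[
x^\delta(0)=x_0+\delta\nu(0),\qquad x^\delta(\tau)=x_1(\tau).
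\]
Indeed, replace $u$ by $g/\max(|g|,\eta)$ in \eqref{newton}, solve the boundary value
problem by Schauder's theorem, and let $\eta\to0$. By \eqref{max},
$|x^\delta-x_1|\le C\delta$. The accelerations are bounded, so $x^\delta\to x_1$ in $C^1$.

Suppose that $x^\delta$ meets $\Omega$ at a time $s\in(0,\tau]$. Then
$|g(x_1(s))|\le C\delta$. By \eqref{E1}, $E=x^\delta-\bar x$ is $O(\delta)$ on $[0,s]$.
Since $u\cdot\omega\le1$, equation \eqref{E} gives $\nu\cdot\ddot E\le C\delta$. Hence
\[
Cs^2\delta\ge\int_0^st\,\nu\cdot\ddot E\,dt
=s\,(\nu\cdot\dot E)(s)-(\nu\cdot E)(s)+\delta|\nu(0)|^2+O(s\delta).
\]
Both curves are in $\Omega$ at time $s$. Therefore $(\nu\cdot E)(s)=O(\delta^2)$ and
$(\nu\cdot\dot E)(s)=O(\delta)$. We get $|\nu(0)|^2\le C(\tau+\delta)$, which is false for
small $\tau$ and $\delta$. So $x^\delta$ avoids $\Omega$. It meets $\Lambda$ only at
isolated times, and is therefore admissible.
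\end{proof}

\subsection{Proof of Theorems~\ref{th:exact} and~\ref{th:det}}
One inclusion in Theorem~\ref{th:exact} is given by Theorem~\ref{th:law}. If
$z_0\notin\Omega$, or if Proposition~\ref{p:attr} applies, there is only one admissible
trajectory, and the other inclusion follows from (W1).

Otherwise, let $\Pi$ be a probability measure on the admissible trajectories issued from
$z_0$. By Proposition~\ref{p:approx}, it is a narrow limit of finite convex combinations
$\sum p_j\delta_{\gamma_j}$, where each $\gamma_j$ is admissible and avoids $\Omega$ on
$(0,\tau]$. By local uniqueness, $\gamma_j$ is the only trajectory on $[0,\tau]$ that ends
at $\gamma_j(\tau)$. By (W1) at time $\tau$ and Theorem~\ref{th:law},
$\sum p_j\delta_{\gamma_j(t)}$ is a Wigner curve on $[0,\tau]$. Now (W2) completes the
proof of Theorem~\ref{th:exact}.

For Theorem~\ref{th:det}, note that time reversal preserves Wigner curves, admissibility
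and tameness. If two admissible trajectories separate at some point,
Theorem~\ref{th:exact} gives two different Wigner curves issued from that point.
Conversely, suppose that admissible trajectories are unique. They then define a global flow
$\Phi$. By (W2) and Theorem~\ref{th:law}, a locally uniform limit of its orbits is an
orbit. Orbits issued from a bounded set are locally equicontinuous, so $\Phi$ is
continuous. Theorem~\ref{th:law} gives $\mu_t=(\Phi_t)_*\mu_0$. Finally, if $F\ge0$ on
$\Lambda$, uniqueness follows from Proposition~\ref{p:attr}, used in both directions of
time. \qed

\section{Examples}\label{s:ex}
We prove Theorem~\ref{th:sharp}. The planar examples have coordinates $(s,y)$, with $g=y$,
and potentials of the form $W_0(y)+\varphi(s)W_1(y)$. They are built as follows. Let
$\beta\in C_c^\infty(\R)$ vanish for $t\le0$. Let $y(t)$ solve the second component of
\eqref{newton}, with $\beta(t)$ in place of $\varphi(s)$. Suppose that $\dot\beta W_1(y)$
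is smooth and has $L^1$ norm less than $\frac12$. Define
\begin{equation}\label{clock}
s(0)=0,\qquad\dot s=\Big(1-2\int_0^t\dot\beta\,W_1(y)\Big)^{1/2},\qquad
\varphi=\beta\circ s^{-1}.
\end{equation}
Then $\varphi\in C_c^\infty(\R)$ and $\ddot s=-\varphi'(s)W_1(y)$. So $(s,y)$ is a
trajectory.

\subsection{Admissible trajectories that are not limits}
\begin{lemma}\label{l:back}
Let $V=\lambda(y-|y|)$ on $\R$, with $\lambda>0$. Let $\psi_0$ vanish for $y>0$, and put
$m(t)=\|\psi_t\|^2_{L^2(y>0)}$. For real $\theta\in C_c^\infty(0,\infty)$,
\[
\int\theta^2\,\dot m\,dt\ge-C_{\theta,\lambda}\,\eps^{1/6}\|\psi_0\|^2 ,
\]
where $\dot m$ is taken in the sense of distributions.
\end{lemma}

\begin{proof}
By density we may assume that $\psi_0\in C_c^\infty(-\infty,0)$. We first prove the
smoothing estimate, of Kato's type \cite{K},
\begin{equation}\label{trace}
\int_\R|\psi_t(0)|^2dt\le C\eps^{-1/3}\|\psi_0\|^2 .
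\end{equation}
The scaling $y\mapsto\eps^{2/3}y$, $t\mapsto\eps^{1/3}t$ reduces it to $\eps=1$. The Green
function at $(0,0)$ is then $G=-2/(m_++m_-)$, where $m_\pm(E)$ are the Weyl functions of
the two half-lines. For real $E$, and with $\kappa=(4\lambda)^{1/3}$, their boundary values
are
\[
m_+=i\sqrt{2E+i0},\qquad
m_-=-\kappa\,\frac{\mathrm{Bi}'-i\mathrm{Ai}'}{\mathrm{Bi}-i\mathrm{Ai}}
\Big(-\frac{\kappa E}{2\lambda}\Big).
\]
The Wronskian of the Airy functions gives $\Im m_->0$. As $E\to+\infty$ we have
$\Im m_+\to+\infty$, and as $E\to-\infty$ we have $\Re m_\pm\to-\infty$. So $G$ extends
continuously to the real axis and is bounded there. The spectral measure of $\delta_0$ thus
has the bounded density $\pi^{-1}\Im G$. The spectral theorem and Plancherel's formula give
\eqref{trace}.

Put $b(t)=1_{t>0}\,e^{-t}\psi_t(0)$. On $y>0$, the function
$\int_0^\infty e^{(i\sigma-1)t}\psi_t\,dt$ is an $L^2$ solution of the free equation at
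energy $\eps(\sigma+i)$. It is therefore a multiple of $e^{ik(\sigma)y/\sqrt\eps}$, where
$k(\sigma)=\sqrt{2(\sigma+i)}$ is the principal root. This is the usual transparent
boundary condition: for $t>0$,
\[
e^{-t}\eps\,\partial_y\psi_t(0)=i\sqrt\eps\,Qb,
\]
where $Q$ is the Fourier multiplier with symbol $k$. We have $\Re k>0$. Since $k$ is
Lipschitz, $[Q,\vartheta]$ is bounded on $L^2(\R)$ for $\vartheta=e^t\theta$. Using
$\dot m=\Im(\bar\psi\,\eps\partial_y\psi)|_{y=0}$, we find
\[
\int\theta^2\dot m\,dt=\sqrt\eps\,\Re\langle\vartheta Qb,\vartheta b\rangle
\ge-C_\theta\sqrt\eps\,\|b\|^2_{L^2}.
\]
We conclude by \eqref{trace}.
\end{proof}

\begin{proof}[Proof of (1) and (2)]
Let $\gamma$ be a trajectory, on the line or in the plane, which during $J=[t_-,t_+]$
starts in $\{y<0\}$, rests at $y=0$ for a positive time, and returns to $\{y<0\}$. Assume
that $V=\lambda(y-|y|)$ near this arc. We claim that no Wigner curve equals
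$\delta_{\gamma(t)}$ on $J$. This will prove (1).

Suppose that one does. In \eqref{phi}, take $c=1$ near $\gamma(J)$, with support above the
region where $V=\lambda(y-|y|)$. By \eqref{comm} and Lemma~\ref{l:rem}, $f\to0$ in
$L^2(J\times\R^d)$. By Duhamel's formula, $\phi$ differs by $o(1)$ in $L^2$ from the
solution for the potential $\lambda(y-|y|)$ with data $1_{y<0}\phi_{t_-}$. For that
solution the variables separate. Lemma~\ref{l:back}, integrated in $s$ if $d=2$, shows that
every weak limit of $\|\phi_t\|^2_{L^2(y>0)}$ is non-decreasing.

On the other hand, apply \eqref{virial} with $\rho=y$ over the interval of rest. The
momentum in $y$ tends to $0$ at both ends, and $\partial_yV=2\lambda1_{y<0}$. Hence the
integral of $\|\phi_t\|^2_{L^2(y<0)}$ over that interval tends to $0$. So the weak limit
equals $1$ during the rest and $0$ near $t_+$. This proves the claim.

For (2), take $W_0=0$ and $W_1=y-|y|$. The equation for $y$ is $\ddot y=-\beta(1-u)$. Let
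$Y(t)$ be the product of $-\operatorname{dist}(t,[\frac25,\frac35])^2$ by a non-negative
cut-off in $C_c^\infty(0,1)$ equal to $1$ on $[\frac15,\frac45]$. Let $\beta_0=1$ on
$[\frac25,\frac35]$ and $\beta_0=-Y''/2$ elsewhere, so that $\beta_0\in C_c^\infty(0,1)$.
Put
\[
y(t)=\sum_{n\ge n_0}2^{-n^2-2n}\,Y(2^nt-1),\qquad
\beta(t)=\sum_{n\ge n_0}2^{-n^2}\beta_0(2^nt-1).
\]
The equation holds with $u=-1$ where $y<0$ and $u=1$ where $y=0$. The functions $\beta$ and
$\dot\beta y$ are smooth. For large $n_0$, \eqref{clock} therefore gives an admissible
trajectory. Every interval $[0,\tau]$ contains an interval $J$ as in the claim, with
$\lambda=2^{-n^2}$.
\end{proof}

\subsection{An attractive cone without determinism}
\begin{proof}[Proof of (3)]
Take $W_0=|y|-y$ and $W_1=y$, so that $F=1$ and $\ddot y=1-u-\beta$. Let $Y$ be the
convolution of $\min(t,2-2t)$ with a narrow even bump of integral $1$, which first
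increases and then decreases. For $n\ge n_0-1$, put
\[
v_n=2^{-n},\qquad\ell_n=n^{-2},\qquad t_n=\sum_{j>n}(\ell_j+2v_j),\qquad T=t_{n_0-1}.
\]
For $n\ge n_0$, define $y=v_n\ell_nY((t-t_n)/\ell_n)$ and $\beta=-\ddot y$ on
$[t_n,t_n+\ell_n]$. On $[t_n+\ell_n,t_{n-1}]$, continue $y$ by $\ddot y=2$ and put
$\beta=0$. Then $y$ crosses $0$ with velocity $v_n$ at time $t_n$, and with velocity
$-2v_n$ at time $t_n+\ell_n$. It returns to $0$ with velocity $2v_n=v_{n-1}$ at time
$t_{n-1}$, so the pieces match.

On the $n$th interval $\beta^{(j)}=O(2^{-n}n^{2j+2})$, and $\beta$ vanishes near the
crossings. So $\beta$ and $\dot\beta y$, extended by zero, are smooth. For large $n_0$ we
have $0\le\beta\le1$, and \eqref{clock} gives a trajectory issued from
$z_0=(0,0;1,0)$. It avoids $\Omega$ on $(0,T]$. A second trajectory issued from $z_0$ is
$(s,y)=(t,0)$, with $u=1-\varphi(t)$.

We check that the second trajectory is locally unique at each time $t_0>0$. If
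$\varphi(t_0)>0$, then $|B|<F$ and Proposition~\ref{p:attr} applies. If $\varphi(t_0)=0$,
consider a competing trajectory. After reversing time if necessary, we work for $t\ge t_0$.
Along the competitor, $\beta=\varphi(s)$ is either zero, or positive and non-decreasing,
for $t>t_0$ close to $t_0$. The function $e=\frac12\dot y^2+|y|-y$ satisfies
$\dot e=-\beta\dot y$, so $e\le\frac12(t-t_0)^2\beta^2$. If $\beta=0$, this gives $y=0$. If
$\beta>0$, the function $e/\beta+y$ tends to $0$ at $t_0$, has derivative
$-\dot\beta e/\beta^2\le0$, and is at least $|y|$. Again $y=0$.

Each of the two trajectories is thus determined on $[0,T]$ by its value at $T$. By (W1) and
Theorem~\ref{th:law}, each carries a Wigner curve. Both curves equal $\delta_{z_0}$ at
$t=0$.
\end{proof}

\subsection{Jumps of momentum for a Lipschitz potential}
\begin{proof}[Proof of (4)]
The mechanism is Bragg reflection. Write $x=(x_1,x')\in\R\times\R^3$, fix a unit vector
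$\zeta\in\R^3$, and put $\eps_k=2^{-5k}$ and
\[
V(x)=\sum_{k\ge2}2\eps_k\cos(2x_1/\eps_k)\,\chi\big(4^k(x'-2^{-k}\zeta)\big).
\]
The terms have disjoint supports and uniformly bounded gradients. The Hessian of the $k$th
term has local $L^1$ norm $O(4^{-3k}/\eps_k)=O(2^{-k})$. So $V$ is Lipschitz and
$\nabla V\in BV_{\rm loc}$.

Let $a_\pm(t,x_1)$ solve $i(\partial_t\pm\partial_{x_1})a_\pm=a_\mp$, with $a_-(0)=0$ and
$a_+(0)\in C_c^\infty$ of norm $1$. For $\eps=\eps_k$, let $G_t(x')$ be the free evolution
of the Gaussian coherent state centred at $(2^{-k}\zeta,0)$. For bounded times its width is
of order $\eps^{1/2}$. So $G_t$ is $O(\eps^\infty)$ outside the ball of radius
$\frac12\eps^{2/5}$ on which the $k$th cut-off equals $1$. Substitution shows that
\[
e^{-it/2\eps}\sum_\pm a_\pm(t,x_1)
\Big(e^{\pm ix_1/\eps}-\frac\eps4e^{\pm3ix_1/\eps}\Big)G_t(x')
\]
solves the equation in \eqref{schr} up to $O(\eps^2)$ in $L^2$. By Duhamel's formula, we
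obtain the Wigner curve
\[
\mu_t=\sum_\pm|a_\pm(t,x_1)|^2dx_1\otimes\delta(x')\otimes\delta(\xi_1\mp1)
\otimes\delta(\xi').
\]
In a superposition of continuous curves, $\xi_1$ would be constant along almost every
curve, since it takes only the values $\pm1$. But $a_-(0)=0$ and
$\partial_ta_-(0)\ne0$, so mass passes from $\xi_1=1$ to $\xi_1=-1$.
\end{proof}

\end{document}
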